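# Counting loops: a short proof of the tail bounds for critical random digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulson proved upper and lower tail bounds for the largest strong component of the random digraph $D(n,p)$ in the critical window $p=n^{-1}+\lambda n^{-4/3}$. We give a short elementary proof of both bounds, in a stronger form. We allow loops and count them in two ways. A high factorial moment of their number gives the upper tail. The first moment, together with Harris's inequality, then gives the lower tail.

## 1. Introduction

In $D(n,p)$, each of the $n(n-1)$ possible arcs on $[n]=\{1,\dots,n\}$ is present independently with probability $p$. Let $L$ be the number of vertices in a largest strongly connected component. All cycles in this paper are directed. We write $x^+=\max(x,0)$, $x^-=\max(-x,0)$ and $(x)_k=x(x-1)\cdots(x-k+1)$.

### Previous results

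Karp [7] and Łuczak [8] located the phase transition for $L$ at $p=1/n$. Łuczak and Seierstad [9] identified the critical window $p=n^{-1}+\lambda n^{-4/3}$. The best explicit tail bounds we know of in this window are the following.

**Theorem (Coulson [1, Theorems 1.4 and 1.5]).** *There are absolute constants $\zeta,\eta>0$ such that the following holds. Fix $\lambda\in\mathbb R$, $A>0$ and $0<\delta<1/800$ with $\delta\lambda^2\le(\log 2)^2/4$. If $p=n^{-1}+\lambda n^{-4/3}$ and $n$ is sufficiently large, then*
$$
\mathbb P(L>An^{1/3})\le \zeta e^{-\eta A^{3/2}+\lambda^+A}
\qquad\text{and}\qquad
\mathbb P(L<\delta n^{1/3})\le 2e\,\delta^{1/4}.
$$

For $\lambda=0$, Coulson obtains the constants $\zeta=2\cdot10^7$ and $\eta=0.03$, and the lower tail bound $2\delta^{1/2}$.

For the upper tail, he bounds the number of strongly connected digraphs using the preheart configuration model of [10] and the Berry–Esseen inequality. He balances this count against a large deviation estimate for an exploration process, and excludes very large components using [9]. For the lower tail, he uses Janson's inequality and a second enumeration, by ear decompositions.

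Two other approaches describe the window in finer detail. Goldschmidt and Stephenson [4] found the scaling limit of the strong components, building on the continuum limit of the critical Erdős–Rényi graph. Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner [2] used generating functions and saddle point analysis to find, among other things, the asymptotic probability that $D(n,p)$ is acyclic. We use none of these results.

### What is new

Our main contribution is the proof. It gives two inequalities that hold for every $n$ and $p$.

**Theorem 1.** *Let $n\ge1$, $0<p<1$ and $w=-\log(1-p)$.*

**(a)** *For every real $M>0$,*
$$
\mathbb P\big(\text{at least } M \text{ vertices of } D(n,p)\text{ lie on cycles}\big)
\le e^{1/8}\,(nw)^{\lceil M/4\rceil}\Big(1+\tfrac12\sqrt{wM}\Big)^{-M/8}.
$$

**(b)** *For every real $\ell\ge1$,*
$$
\mathbb P\big(D(n,p)\text{ has no cycle longer than }\ell\big)
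\le e\,\ell\,\big((1-np)^++6n^{-1/3}\big).
$$

**Corollary 2.** *Fix $\lambda\in\mathbb R$ and $A,\delta>0$, and let $p=n^{-1}+\lambda n^{-4/3}$. For all sufficiently large $n$,*
$$
\mathbb P(L>An^{1/3})\le 2e^{-A^{3/2}/16+\lambda A/4}
\qquad\text{and}\qquad
\mathbb P(L\le\delta n^{1/3})\le e\,(6+\lambda^-)\,\delta .
$$

*Proof.* In a strong component with at least two vertices, every vertex lies on a cycle. Apply (a) with $M=An^{1/3}$. Since $nw=1+\lambda n^{-1/3}+O(1/n)$, the bound tends to $e^{1/8}e^{\lambda A/4}e^{-A^{3/2}/16}$, and $e^{1/8}<2$. For the second inequality, no cycle is longer than $L$, so we may apply (b) with $\ell=\delta n^{1/3}$. ∎

Corollary 2 contains Coulson's theorem. Since $\lambda/4\le\lambda^+$, his upper tail bound holds with $\zeta=2$ and $\eta=1/16$. Under his hypotheses on $\delta$, both $6\delta$ and $\lambda^-\delta$ are at most $\sqrt\delta/2$, so our lower tail bound is at most $e\sqrt\delta\le 2e\delta^{1/4}$.

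The new bounds are also stronger in three other ways. The upper bound controls all nontrivial strong components together, and it improves when $\lambda<0$. The lower tail bound is linear in $\delta$, with no restriction relating $\delta$ to $\lambda$.

### The idea

Add loops and multiple arcs to the model, so that the number of loops is exactly Poisson. Every loop lies in the *core*, the largest subdigraph with all in-degrees and out-degrees positive. Given the vertex set and number of arcs of the core, the tails and heads of its arcs form two independent uniform surjections. A large core has, on average, many more arcs than vertices, and this inflates the factorial moments of the number of loops. We know those moments exactly, so a large core must be rare.

The proof needs no enumeration of strongly connected digraphs, no exploration process and no a priori bound on component sizes. Its only combinatorial estimate is Lemma 3. Beyond basic facts about the Poisson distribution and Jensen's inequality, we use one classical tool, and only for (b).

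**Harris's inequality [5].** *If $E_1,\dots,E_r$ are decreasing events determined by finitely many independent Bernoulli variables, then $\mathbb P(\bigcap_i E_i)\ge\prod_i\mathbb P(E_i)$.*

The multigraph model is standard; see [3], and [2] for the directed version. Cores of digraphs and their conditional distributions are also standard; see [10, 11]. So is the use of Harris's inequality to exclude small subgraphs [6, Section 2.2]. To our knowledge, bounding the core by counting its loops is new.

## 2. The core

Take a list of independent uniform elements of $[n]^2$, whose length is Poisson with mean $wn^2$. Regard the entries as the arcs of a multidigraph $G$. Each ordered pair occurs a Poisson$(w)$ number of times, independently of the other pairs. Since $1-e^{-w}=p$, deleting loops and merging parallel arcs turns $G$ into $D(n,p)$.

The number $\Lambda$ of loops of $G$, counted with multiplicity, is Poisson with mean $nw$. Hence
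$$
\mathbb E[(\Lambda)_k]=(nw)^k\qquad(k\ge1).\tag{1}
$$

Call $U\subseteq[n]$ *good* if each vertex of $U$ has an in-neighbour in $U$ and an out-neighbour in $U$. A vertex with a loop counts as its own in-neighbour and out-neighbour. A union of good sets is good, so there is a largest good set, which we call the *core*. Let $K$ be its size, and let $K+J$ be the number of arcs with both ends in it. Then $J\ge0$.

We count loops as cycles of length one. The vertex set of any cycle is good, and every nonempty good set contains a cycle. Therefore **the core contains every cycle, including every loop, and $K=0$ if and only if $G$ is acyclic.**

Fix an alphabet of $m\ge1$ letters. For $1\le r\le m$, let $\sigma_r(s)$ be the number of words of length $s$ over this alphabet that contain each of $r$ specified letters.

**Lemma 3.** *If $s=r+j$ with $j\ge0$, then*
$$
\frac js\le \frac{m\,\sigma_r(s-1)}{\sigma_r(s)}\le\frac{2j}{s}.
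$$

*Proof.* Choose one of the $\sigma_r(s)$ words uniformly. Call a position *spare* if the word still contains all the specified letters after that position is deleted. The middle expression is the probability that the last position is spare. By symmetry, this is the expected proportion of spare positions.

Mark the first occurrence of each specified letter. The $j$ unmarked positions are spare. A marked position is spare only if its letter also occurs at an unmarked position, so at most $j$ marked positions are spare. Thus every word has between $j$ and $2j$ spare positions. ∎

Reading the arcs of the core in list order gives two words of length $K+J$: the *tail word* and the *head word*.

**Lemma 4.** *Condition on the core being a given set $U$ of size $m\ge1$. Then the probability $P_j$ that $J=j$ is proportional to*
$$
\frac{w^{m+j}}{(m+j)!}\,\sigma_m(m+j)^2\qquad(j\ge0).
$$
*Given also $J=j$, the tail word and head word are independent. Each is uniform among the words of length $m+j$ over $U$ that contain every letter of $U$.*

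*Proof.* The core equals $U$ if and only if both of the following hold:

1. The set $U$ is good.
2. There is no nonempty $W\subseteq[n]\setminus U$ in which every vertex has an in-neighbour and an out-neighbour in $U\cup W$.

The first condition depends only on the sublist of arcs in $U^2$. The second depends only on the sublist of the remaining arcs. These sublists are independent by Poisson splitting, so the sublist in $U^2$ is conditioned only on $U$ being good.

Before conditioning, this sublist equals any particular list of $s$ arcs in $U^2$ with probability $e^{-wm^2}w^s/s!$. The set $U$ is good exactly when the tails and the heads of this sublist each include every letter of $U$. Both claims follow. ∎

**Lemma 5.** *For $1\le m\le n$, let $\mu_m=\mathbb E[J\mid K=m]$. Then*
$$
\mu_m+1\ge\tfrac12\sqrt{wm^3}.
$$
*If $wm\le1$, then also $\mu_m\le2\sqrt{wm^3}$.*

*Proof.* For $j\ge1$, Lemma 4 gives
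$$
\frac{P_j}{P_{j-1}}=\frac{w}{m+j}\left(\frac{\sigma_m(m+j)}{\sigma_m(m+j-1)}\right)^2 .
$$
By Lemma 3 with $r=m$, and since $m+j\ge m$,
$$
\frac{wm^3}{4j^2}\,P_{j-1}\le P_j\le\frac{wm^2(m+j)}{j^2}\,P_{j-1}.\tag{2}
$$
Sum the left inequality over $j\ge1$ and apply Jensen's inequality:
$$
1\ge\frac{wm^3}4\,\mathbb E\big[(J+1)^{-2}\mid K=m\big]\ge\frac{wm^3}{4(\mu_m+1)^2}.
$$
This is the first claim.

For the second, note that $\mu_m$ is finite, because $J$ is at most the length of the list. Multiply the right inequality of (2) by $j^2$ and sum over $j\ge1$:
$$
\mu_m^2\le\mathbb E[J^2\mid K=m]\le wm^2(m+1+\mu_m).
$$
So $y=\mu_m/m$ satisfies $y^2\le wm(2+y)$. If $wm\le1$, this forces $y\le2$, and hence $y^2\le4wm$. ∎

## 3. The upper tail

*Proof of Theorem 1(a).* Put $k=\lceil M/4\rceil$, and put $\alpha_i=1-4i/M$ for $0\le i<k$. Then $0<\alpha_i\le1$, and
$$
\sum_{i=0}^{k-1}\alpha_i\ge\int_0^{M/4}\Big(1-\frac{4u}M\Big)\,du=\frac M8 .
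$$

Condition on the core being a given set of size $m\ge M$, and on $J=j$. Write $s=m+j$, and note that $k\le m$.

Suppose that we have revealed the first $i<k$ letters of the tail word, and that they are distinct. By Lemma 4, the rest is uniform among the words of length $s-i$ that contain the other $m-i$ letters. By Lemma 3, the probability that the next letter repeats an earlier one is therefore
$$
\rho_i=\frac{i\,\sigma_{m-i}(s-i-1)}{\sigma_{m-i}(s-i)}\le\frac{2ij}{m(s-i)}.
$$

The first $k$ tails are thus distinct with probability $\prod_{i<k}(1-\rho_i)$. The same holds, independently, for the first $k$ heads. Given both events, the two $k$-tuples are equal with probability $1/(m)_k$, by symmetry among the letters. When they are equal, the first $k$ arcs of the core are loops.

The same argument applies to each of the $(s)_k$ ordered choices of $k$ distinct positions. Using $(1-\rho_i)^2\ge1-2\rho_i$, we obtain
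$$
\begin{aligned}
\mathbb E\big[(\Lambda)_k\mid K=m,\ J=j\big]
&\ge\prod_{i=0}^{k-1}\frac{s-i}{m-i}\,(1-\rho_i)^2\\
&\ge\prod_{i=0}^{k-1}\Big(1+\frac{(1-4i/m)\,j}{m-i}\Big)
\ \ge\ \prod_{i=0}^{k-1}\Big(1+\frac{\alpha_i\,j}{m}\Big).
\end{aligned}
$$

The last product is a polynomial in $j$ with nonnegative coefficients, so it is convex for $j\ge0$. Average over $J$ using Jensen's inequality. Then use $1+\alpha x\ge(1+x)^\alpha$, which holds for $0\le\alpha\le1$ and $x\ge0$. This gives
$$
\mathbb E\big[(\Lambda)_k\mid K=m\big]
\ge\prod_{i=0}^{k-1}\Big(1+\frac{\alpha_i\,\mu_m}m\Big)
\ge\Big(1+\frac{\mu_m}m\Big)^{M/8}.
$$
By Lemma 5, and since $m\ge M$,
$$
1+\frac{\mu_m}m\ge\frac{1+(\mu_m+1)/m}{1+1/m}\ge e^{-1/M}\Big(1+\tfrac12\sqrt{wM}\Big).
$$
These bounds hold for every $m$ with $M\le m\le n$, and $(\Lambda)_k$ is never negative. So (1) gives
$$
(nw)^{\lceil M/4\rceil}\ \ge\ e^{-1/8}\Big(1+\tfrac12\sqrt{wM}\Big)^{M/8}\,\mathbb P(K\ge M).\tag{3}
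$$
Every vertex on a cycle of $D(n,p)$ lies in the core, so (a) follows. ∎

## 4. The lower tail

*Proof of Theorem 1(b).* We may assume that $nw\le1$. Indeed, we will prove the bound $e\ell(1-nw+6n^{-1/3})$ in that case, which suffices because $w\ge p$. If $nw>1$, we decrease $p$ until $nw=1$. This can only increase the probability of having no long cycle, and it gives the bound $6e\ell n^{-1/3}$.

**Step 1: $G$ is rarely acyclic.** Given $K\ge1$ and $J$, each of the $K+J$ arcs of the core is a loop with probability $1/K$, by Lemma 4. So (1) with $k=1$, followed by Lemma 5, gives
$$
nw=\sum_{m=1}^n\mathbb P(K=m)\Big(1+\frac{\mu_m}{m}\Big)\le 1-\mathbb P(K=0)+2\,\mathbb E\sqrt{wK}.\tag{4}
$$

We bound the last term using (3). By concavity, $\log(1+u/2)\ge u\log(3/2)\ge 2u/5$ for $0\le u\le1$. Hence, for $0<M\le n$,
$$
\mathbb P(K\ge M)\le e^{1/8}\exp\big(-\sqrt{wM^3}/20\big).
$$
This holds trivially for $M>n$. Integrating the tail shows that $Z=\sqrt{wK^3}$ has mean at most $20e^{1/8}<27$. By Jensen's inequality,
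$$
\mathbb E\sqrt{wK}=w^{1/3}\,\mathbb E[Z^{1/3}]\le3n^{-1/3}.
$$
Now (4) gives
$$
\mathbb P(G\text{ is acyclic})=\mathbb P(K=0)\le1-nw+6n^{-1/3}.\tag{5}
$$

**Step 2: excluding short cycles costs a factor of at most $e\ell$.** Let $B$ be the event that $D(n,p)$ has no cycle longer than $\ell$. Since $\ell\ge1$, this is also the event that $G$ has no such cycle.

Each pair in $[n]^2$ occurs in $G$ independently with probability $p$. There are at most $n^i/i$ possible cycles of length $i\ge1$, and each is absent with probability $1-p^i$. The function $x\mapsto-\log(1-x)/x$ is increasing on $(0,1)$ and is at least $1$. Therefore
$$
\frac{-\log(1-p^i)}{p^i}\le\frac wp\le\Big(\frac wp\Big)^i,
\qquad\text{and so}\qquad 1-p^i\ge e^{-w^i}.
$$

The event $B$ is decreasing, as is the absence of any given cycle. By Harris's inequality,
$$
\mathbb P(G\text{ is acyclic})
\ \ge\ \mathbb P(B)\,\exp\Big(-\sum_{1\le i\le\ell}\frac{(nw)^i}{i}\Big)
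\ \ge\ \frac{\mathbb P(B)}{e\ell}.
$$
The last step uses $nw\le1$ and $\sum_{1\le i\le\ell}1/i\le1+\log\ell$. Together with (5), this gives
$$
\mathbb P(B)\le e\ell\,\big(1-nw+6n^{-1/3}\big),
$$
as required. ∎
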